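# One dimensional steady state configurations without an ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the heat current between two baths of a conformal fluid in $d>2$ dimensions is universal. The result holds for arbitrary bath temperatures, bath velocities and initial profiles. It applies to every bounded planar flow which conserves energy and momentum, obeys the second law, and whose total departure from local equilibrium grows like the perimeter of a space-time region. We derive the last property for non-degenerate solutions of Israel–Stewart theory and of relaxation time kinetic theory. The main step is a uniqueness theorem for the Riemann problem which assumes neither bounded variation nor a trace condition.

## 1 Introduction

A system in thermal equilibrium forgets almost everything about its preparation and its interactions. Far from equilibrium such a loss of memory is rarer and much harder to establish. One of the few candidates is the flow which develops when two semi-infinite heat baths are joined. Bernard and Doyon [1] showed that in a two dimensional conformal field theory the resulting heat current depends only on the two temperatures and the central charge.

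Chang, Karch and Yarom [2] and Bhaseen, Doyon, Lucas and Schalm [3] conjectured a similar statement in higher dimensions. They computed the current from an ansatz with two outgoing steps. It was later noticed that one of these steps destroys entropy [4, 5]. Replacing it by a rarefaction fan gives the classical solution of the relativistic Riemann problem [6], which is supported by holographic computations [7, 8]. The corrected formula still rests on an ansatz: the late time flow is taken to be ideal, self-similar and made of two elementary waves. Some assumption is certainly needed, since a free scalar carries a different current [9].

The rigorous results we are aware of do not remove this ansatz. Within ideal hydrodynamics the Riemann solution is unique among solutions of locally bounded variation [10]. A general uniqueness theory also exists for solutions which approach their limits along curves in a uniform sense [11]. Neither property is known for the late time limit of a dissipative flow. Talamini [12] recently proved that a weaker kind of limit along curves does exist, and pointed out that the uniqueness theory requires more. With dissipation, convergence has been shown for self-similar profiles of a relativistic model whose viscosity grows with proper time [13]. There are also results for particular non relativistic equations, for instance for weak composite waves or for a single strong shock [14, 15].

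In this paper we derive the late time state instead of postulating it. We assume no constitutive relation, no self-similarity and no smallness of the temperature difference. Their place is taken by a *perimeter law*: the squared departure from local equilibrium, integrated over a large space-time box, grows like the side of the box. The entropy production of a bounded flow always behaves in this way, by the divergence theorem. We use this observation to derive the perimeter law in kinetic theory and in the Israel–Stewart equations simulated in [2].

The value we find for the current is the one proposed in [4, 5]. What is new is the proof that every such flow reaches it. Along the way we prove that the Riemann solution is unique among all bounded finite entropy solutions which obey the second law. For this problem, that closes the gap between [11] and [12]. We do assume throughout that the flow exists for all time and neither blows up nor cavitates.

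Section 2 describes the ideal steady state. Section 3 proves that it is the only possible late time limit. Section 4 establishes the perimeter law in dissipative theories, and section 5 discusses what remains open.

## 2 The ideal steady state

All fields depend on $t$ and $x$ only, indices run over these two coordinates, and the signature is $(-,+)$. We write $n=d-1$ and denote the speed of sound by $c=n^{-1/2}=\tanh a$. An equilibrium state $U=(\theta,y)$ has temperature $T=e^\theta$, pressure $P=p_0T^d$, entropy density $s=d\,P/T$ and rapidity $y$. With $u=(\cosh y,\sinh y)$, $\tilde u=(\sinh y,\cosh y)$ and $\beta^\mu=u^\mu/T$,

$$
T_0^{\mu\nu}=P(nu^\mu u^\nu+\tilde u^\mu\tilde u^\nu),\qquad s_0^\mu=su^\mu,\qquad \mathrm ds_0^\mu=-\beta_\nu\,\mathrm dT_0^{\mu\nu}. \tag{2.1}
$$

In terms of $D=u\cdot\partial$ and $\nabla=\tilde u\cdot\partial$, the Euler equations $\partial_\mu T_0^{\mu\nu}=0$ read

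$$
nD\theta+\nabla y=0,\qquad Dy+\nabla\theta=0 . \tag{2.2}
$$

Note that $\partial\cdot u=\nabla y$ and $\partial\cdot\tilde u=Dy$. The Riemann invariants $w=y+\theta/c$ and $z=y-\theta/c$ travel at the speeds $\lambda_\pm=\tanh(y\pm a)$. Since $\partial_w\lambda_+>0$ and $\partial_z\lambda_->0$, the system is strictly hyperbolic and genuinely nonlinear.

Consider a jump of speed $\sigma>0$ with a state $U_R$ at rest on its right and a state of pressure $ZP_R$ and rapidity $y$ on its left. The conditions $[T_0^{x\nu}]=\sigma[T_0^{t\nu}]$ give

$$
\sinh y=\frac{\sqrt n\,(Z-1)}{d\sqrt Z},\qquad \sigma^2=\frac{nZ+1}{n(Z+n)} . \tag{2.3}
$$

Thus there is exactly one shock for each $c<\sigma<1$, it has $Z>1$, and there is none with $\sigma\ge1$. It produces entropy at the rate

$$
\Gamma(\sigma)=s_R\left(cZ^{\kappa}-\sigma\right),\qquad \kappa=\frac{d-2}{2d},\qquad Z=\frac{n(\sigma^2-c^4)}{1-\sigma^2}. \tag{2.4}
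$$

We have $\Gamma(c)=0$, and $\Gamma$ is strictly convex on $[c,1)$ because

$$
\Gamma''=s_R\,cZ^\kappa\,\frac{(1-c^2)^2(3\sigma^2+c^2)(\sigma^2-c^2)}{(\sigma^2-c^4)^2(1-\sigma^2)^2}. \tag{2.5}
$$

Given two baths $U_L$ and $U_R$, define a middle state $U_M$ by

$$
y_L-\varphi(\theta_M-\theta_L)=y_M=y_R+\varphi(\theta_M-\theta_R),\qquad
\varphi(\vartheta)=\begin{cases}\vartheta/c&\vartheta\le0\\ \operatorname{arcsinh}\!\left(\frac{2\sqrt n}{d}\sinh\frac{d\,\vartheta}{2}\right)&\vartheta\ge0 .\end{cases} \tag{2.6}
$$

The solution is unique since $\varphi$ is increasing and onto. The Riemann solution $U_*(x/t)$ joins $U_M$ by a shock to any bath which is colder than $U_M$, and by a fan otherwise [6]. In a left fan $w=w_L$ and $\lambda_-=x/t$. In a right fan $z=z_R$ and $\lambda_+=x/t$. The steady state heat current is $J=T_0^{tx}(U_*(0))$.

For baths at rest with $P_L>P_R$, the ratio $Z=P_M/P_R$ is fixed by (2.3) and $P_L/P_R=Ze^{dcy}$. We distinguish the following regimes [4, 5].

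- **Subsonic flow.** If $y_M\le a$ then
$$J=\frac{\sqrt n}{d}\,P_R\,(Z-1)\sqrt{(nZ+1)(Z+n)}\,. \tag{2.7}$$
- **Sonic flow.** If $y_M\ge a$ the fan covers the origin and
$$J=\frac{d\,c}{1-c^2}\left(\frac{1-c}{1+c}\right)^{dc/2}P_L\,. \tag{2.8}$$
- **Colliding baths.** Two steps occur precisely when $y_L-y_R>\varphi(|\theta_L-\theta_R|)$, and so never for baths at rest.

## 3 Universal flows from a perimeter law

We now consider a flow in an arbitrary theory with the thermodynamics (2.1). We make two assumptions.

**(A) Conservation and the second law.** The stress tensor $T^{\mu\nu}$ and an entropy current $s^\mu$ are bounded for $t>0$. They satisfy $\partial_\mu T^{\mu\nu}=0$ and $\partial_\mu s^\mu\ge0$ in the weak sense, with bounded initial data $T^{t\nu}(0,x)$ and $s^t(0,x)$. These data tend to their values in $U_L$ as $x\to-\infty$ and in $U_R$ as $x\to\infty$.

**(B) The perimeter law.** One can assign a state $U(p)$ to each point $p=(t,x)$, with values in a compact set, such that

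$$
\mathcal D_\ell(p)=|T^{\mu\nu}-T^{\mu\nu}_0(U)|^2+|s^\mu-s^\mu_0(U)|^2+\frac1{\ell^2}\int_{[0,\ell]^2}|U(p+q)-U(p)|^2\,\mathrm d^2q
$$

satisfies

$$
\int_{\Omega_\Lambda}\mathcal D_\ell\le C\ell\Lambda,\qquad \Omega_\Lambda=(0,\Lambda)\times(-\Lambda,\Lambda), \tag{3.1}
$$

for all large $\Lambda$. Norms are Euclidean. The length $\ell$ may be fixed, or it may grow with $\Lambda$ as long as $\ell/\Lambda\to0$.

We will prove that *every flow satisfying (A) and (B) obeys*

$$
\lim_{\Lambda\to\infty}\frac1{\Lambda^2}\int_{\Omega_\Lambda}\left|T^{\mu\nu}-T_0^{\mu\nu}(U_*(x/t))\right|=0,\qquad
\lim_{t\to\infty}\frac1t\int_0^tT^{xt}(t',x)\,\mathrm dt'=J \tag{3.2}
$$

*where the second limit is taken at any fixed $x$.* In particular, neither branch of the two-step solution of [2] is reached when the baths are at rest and $P_L\ne P_R$.

### 3.1 The late time limit

Let $\mathcal K$ be a compact rectangle in the $(w,z)$ plane which contains the baths and the range of $U$. By an *ideal current* we mean a $C^2$ function $K^\mu(U)$ with $\mathrm dK^\mu=m_\nu(U)\,\mathrm dT_0^{\mu\nu}$ for some $m_\nu$. Equivalently, $\partial\cdot K=0$ follows from (2.2). These are the entropy pairs of the mathematical literature.

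We use two theorems on strictly hyperbolic, genuinely nonlinear systems of two conservation laws. In both, the fields take values in $\mathcal K$.

- **Compactness** (DiPerna [16]). If $\partial\cdot K(U_j)$ is precompact in $H^{-1}_{\rm loc}$ for every ideal current, then a subsequence of $U_j$ converges almost everywhere.
- **Traces** (Talamini [12], theorem 1.8). Let $U$ be a weak solution for which every $\partial\cdot K(U)$ is a Radon measure. Then at almost every point $p$ of a Lipschitz curve $x=h(t)$, the magnified field $U(p+\rho\,\cdot)$ converges in $L^1_{\rm loc}$, as $\rho\to0$, to a field which is constant on each side of the tangent line.

As in [17], we study late times by rescaling. Fix $R$ and apply (3.1) in $\Omega_{2R\Lambda}$. Let a hat denote smearing with a smooth kernel supported in $[0,\ell]^2$, and put $r^{\mu\nu}=\hat T^{\mu\nu}-T_0^{\mu\nu}(\hat U)$. The Cauchy–Schwarz inequality gives

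$$
\int_{\Omega_{R\Lambda}}\left(|\hat U-U|^2+\ell^2|\partial\hat U|^2+|r|^2\right)=O(\ell\Lambda).
$$

Since $\hat T^{\mu\nu}$ is conserved, every ideal current satisfies

$$
\partial\cdot K(\hat U)=-\partial_\mu\big(m_\nu(\hat U)\,r^{\mu\nu}\big)+r^{\mu\nu}\partial_\mu m_\nu(\hat U). \tag{3.3}
$$

Now measure lengths in units of $\Lambda$. The first term on the right becomes the divergence of a field whose squared $L^2$ norm is $O(\ell/\Lambda)\to0$. The second term stays bounded in $L^1$. The left side is the divergence of a bounded field. By Murat's lemma [18] these three properties imply precompactness in $H^{-1}_{\rm loc}$.

By the compactness theorem and a diagonal argument in $R$, every sequence $\Lambda\to\infty$ has a subsequence along which $U(\Lambda p)$ converges in $L^1_{\rm loc}$. From here on $U$ denotes such a limit. By (A), (3.1) and (3.3) it has three properties:

1. it solves the Euler equations weakly, with initial data $U_L$ for $x<0$ and $U_R$ for $x>0$;
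2. it satisfies $\Sigma\equiv\partial\cdot s_0(U)\ge0$, with the same initial data;
3. every $\partial\cdot K(U)$ is a Radon measure.

We will show that *any bounded field with these three properties equals $U_*$.*

This suffices for (3.2). The first limit follows because all subsequences then have the same limit. For the second, write $T^{tt}=\partial_x\Psi$ and $T^{xt}=-\partial_t\Psi$ with $\Psi(0,0)=0$. The functions $\Psi(\Lambda p)/\Lambda$ are uniformly Lipschitz and their gradients converge in $L^1_{\rm loc}$, so they converge locally uniformly. The heat which has crossed the point $x$ is $\Psi(0,x)-\Psi(t,x)$, and this equals $Jt+o(t)$.

### 3.2 The relative entropy current

We compare $U$ with a reference state $\bar U$ using the relative entropy current [19, 20]

$$
I^\mu(U|\bar U)=s_0^\mu(\bar U)-s_0^\mu(U)-\bar\beta_\nu\left(T_0^{\mu\nu}(U)-T_0^{\mu\nu}(\bar U)\right).
$$

By (2.1),

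$$
\mathrm dI^\mu=(\beta-\bar\beta)_\nu\,\mathrm dT_0^{\mu\nu}(U)-\left(T_0^{\mu\nu}(U)-T_0^{\mu\nu}(\bar U)\right)\mathrm d\bar\beta_\nu . \tag{3.4}
$$

Integrate this along the segment $\bar\beta+\varsigma(\beta-\bar\beta)$, with primes denoting $\varsigma$ derivatives. The result is

$$
I^\mu=\int_0^1\varsigma\,s\left[(n\theta'^2+y'^2)u^\mu+2\theta'y'\,\tilde u^\mu\right]\mathrm d\varsigma .
$$

Since $|2\theta'y'|\le c(n\theta'^2+y'^2)$, the integrand lies in the sound cone of the intermediate state. The rapidity is monotone along the segment. Hence for $U\ne\bar U$ the current $I$ is future timelike, and its velocity satisfies

$$
V\equiv I^x/I^t\le\tanh\big(\max(y,\bar y)+a\big), \tag{3.5}
$$

with strict inequality if $y\neq\bar y$.

For constant $\bar U$ we have $\partial\cdot I=-\Sigma\le0$. Taking $\bar U$ to be either bath and integrating over light cone triangles shows that $U=U_R$ for $x>t$ and $U=U_L$ for $x<-t$. The problem therefore takes the same form in every Lorentz frame. We work in the rest frame of the right bath, in units where $T_R=P_R=1$. Then $w_R=0$ and

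$$
I^\mu(U|U_R)=(1-T^d)\,\delta^\mu_t+d\,T^n(T\cosh y-1)\,u^\mu . \tag{3.6}
$$

We need a sharper bound on the velocity of (3.6). For $U\neq U_R$ we claim that

$$
V<\lambda_+(U)\quad\text{if }w\ge0,\qquad\qquad V\le c\quad\text{if }w\le0 . \tag{3.7}
$$

Take $w\ge0$ first. If $y>0$ the claim is (3.5). If $y\le0$ then $T>1$, so the $\tilde u$ component of (3.6), which is $(T^d-1)\sinh y$, is not positive. Hence $V\le\tanh y<\lambda_+$.

Now take $w\le0$. If $y\le0$ the claim is again (3.5). If $y>0$ then $T\le e^{-cy}<1$, and we must show that

$$
\Phi\equiv cI^t-I^x=T^d\left[c\,(T^{-d}-1)-d\,(\cosh y-T^{-1})(\sinh y-c\cosh y)\right]
$$

is not negative. If $T\cosh y\le1$ this holds because $I^x\le0$. So $\Phi$ can be negative only if both factors of the last product are positive. In that case the square bracket decreases with $T$, and it is enough to study the curve $T=e^{-cy}$.

On this curve $\Phi$ vanishes at $y=0$. It tends to $c$ as $y\to\infty$, because $dc=c+1/c>2$. From (3.4),

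$$
\frac{\mathrm d\Phi}{\mathrm dy}=\frac{d\,P}{c}\left(T^{-1}-\cosh y+c\sinh y\right)\left(2c\cosh y-(1+c^2)\sinh y\right).
$$

The last factor vanishes only at $y=2a$, where $\cosh y-c\sinh y=1<T^{-1}$. Thus $\cosh y-T^{-1}\le c\sinh y$ at every critical point. At a negative minimum we would then have $\Phi\ge cT^d(e^{dcy}-1-d\sinh^2y)$. This is impossible, since

$$
d\sinh^2y\le(dc)^2\sinh^2y\le4\sinh^2(dcy/2)\le e^{dcy}-1 .
$$

This proves (3.7).

### 3.3 A speed limit for the front

We now show that a disturbance can invade a bath faster than sound only through a shock. The difficulty is to exclude fast precursors which fill a vanishing fraction of the volume near the front, since the trace theorem does not see them. We exclude them with an ideal current which outruns $I$ in every state, yet is almost sonic in the bath.

More precisely, for every $\delta>0$ there is an ideal current $K$ with

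$$
K^t>0,\qquad K^x\ge VK^t\ \ \text{on }\mathcal K\setminus\{U_R\},\qquad K^x(U_R)\le(c+3\delta)K^t(U_R). \tag{3.8}
$$

To construct it we use exponential currents of the type introduced by Lax [21]. By (2.2),

$$
E_N=e^{\alpha\theta+Ny}\Big(u+\frac{N}{\alpha-1}\tilde u\Big)
$$

is an ideal current when $(\alpha-1)(\alpha-n)=nN^2$. The larger root is $\alpha=N/c+d/2+o(1)$ as $N\to\infty$. For this root, uniformly on $\mathcal K$,

$$
E_N=e^{Nw}\left[T^{d/2}(u+c\tilde u)+o(1)\right],
$$

and $u+c\tilde u$ has velocity $\lambda_+$.

By (3.5), (3.7) and compactness there is an $\omega>0$ such that $V\le c+\delta$ wherever $w\le3\omega$. Also, $\lambda_+-V$ has a positive lower bound where $w\ge\omega$. Take

$$
K=(1,\,c+2\delta)+e^{-2N\omega}E_N
$$

with $N$ large, and consider the contributions of the two terms to $K^x-VK^t$. For $w\le\omega$ the first is at least $\delta$ and the second tends to zero. For $\omega\le w\le3\omega$ both are positive. For $w\ge3\omega$ the first is bounded and the second tends to $+\infty$. Finally $K^t>0$ and $K(U_R)\to(1,c+2\delta)$. This proves (3.8).

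Suppose $U_L\ne U_R$, let $I=I(U|U_R)$, and define $B(t,x)=\int_x^\infty I^t\,\mathrm dx'$. As distributions,

$$
\partial_xB=-I^t,\qquad\partial_tB\le I^x .
$$

Let $W$ be a smooth non-decreasing function with values in $[0,1]$, and let $B_\epsilon$ and $I_\epsilon$ be mollifications of $B$ and $I$. Writing $K$ for $K(U)$ and using $K^t>0$,

$$
\partial\cdot\big(W(B_\epsilon)K\big)\le|\partial\cdot K|+W'(B_\epsilon)\left(K^tI_\epsilon^x-K^xI_\epsilon^t\right).
$$

As $\epsilon\to0$ the last bracket converges in $L^1_{\rm loc}$ to $K^tI^x-K^xI^t$, which is not positive by (3.8). Letting $W$ then approach a step function gives

$$
\partial\cdot(\chi K)\le|\partial\cdot K|,\qquad\chi=\mathbf 1_{\{B>0\}} . \tag{3.9}
$$

Since $I$ is timelike, $B$ does not increase along $\partial_x$ or along $\partial_t+\partial_x$. Therefore $\chi$ is the indicator function of a region $x<X(t)$, where $|X|\le t$ and $X(t)-t$ is non-increasing. We take $X$ to be left continuous, hence upper semicontinuous, and define the *front* by

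$$
h(t)=\max_{0\le t'\le t}\left[X(t')+c(t-t')\right].
$$

It is Lipschitz with $c\le h'\le1$, and $U=U_R$ to its right. On the open set of times where $X<h$ we have $h'=c$. So at almost every time with $\sigma\equiv h'>c$, we have $X=h$ and $X'=\sigma$.

Magnify around such a point. By the trace theorem $U$ tends to some constant $U_-$ on the left of the tangent line and to $U_R$ on its right. The function $\chi$ tends to the indicator of the left side.

We also use a standard consequence of the differentiation theorem for measures. Let $f\,\mathrm dt$ be the absolutely continuous part of a Radon measure $M$ restricted to a Lipschitz curve. At almost every point of the curve, the magnifications of $M$ and $|M|$, divided by $\rho$, tend to $f\,\mathrm dt$ and $|f|\,\mathrm dt$ on the tangent line.

Suppose that $U_-=U_R$. Then $K(U)$ magnifies to a constant, so $f=0$ for $M=\partial\cdot K$. The right side of (3.9) disappears in the limit, leaving

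$$
\sigma K^t(U_R)-K^x(U_R)\le0 .
$$

By (3.8), $\sigma\le c+3\delta$. Using a sequence $\delta\to0$, we contradict $\sigma>c$ outside a null set of times.

Hence $U_-\ne U_R$. The magnified field is a weak solution, so it is the shock (2.3) of speed $\sigma$, and $f=\Gamma(\sigma)$ for $M=\Sigma$. Since $\Sigma\ge0$ and $\Gamma(c)=0$, we conclude that

$$
\Sigma\ge\Gamma(h')\,\mathrm dt\quad\text{along the whole front.} \tag{3.10}
$$

### 3.4 The steady state

It remains to show that the entropy budget allows only one front speed. The use of relative entropy with a moving boundary goes back to [19, 22]. Here the front may a priori lie inside the fan, and we must allow for that.

Let $\bar U(x/t)$ be the field obtained from $U_*$ by erasing its shocks and continuing $U_M$ past them. It is a continuous solution of (2.2), so

$$
\partial_{(\mu}\bar\beta_{\nu)}=\frac{\partial\cdot\bar u}{\bar T}\left(\bar{\tilde u}_\mu\bar{\tilde u}_\nu-c^2\bar u_\mu\bar u_\nu\right).
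$$

In a fan $\bar y=\operatorname{artanh}(x/t)\pm a$, so $\partial\cdot\bar u>0$ there. Elsewhere it vanishes. The conservation laws and (2.1) then give

$$
\begin{aligned}
\partial\cdot I(U|\bar U)&=-\Sigma-\left(T_0^{\mu\nu}(U)-T_0^{\mu\nu}(\bar U)\right)\partial_\mu\bar\beta_\nu\\
&=-\Sigma-d\,(1-c^2)\,\frac{P\,\partial\cdot\bar u}{\bar T}\sinh^2(y-\bar y)\ \le\ -\Sigma .
\end{aligned} \tag{3.11}
$$

Suppose that $U_*$ has a left fan and a right shock of speed $\sigma_*$, as it does for baths at rest with $P_L>P_R$. We need two facts.

The first is that

$$
\Gamma_*(\sigma)\equiv\sigma I^t(U_R|U_M)-I^x(U_R|U_M)
$$

is the tangent to $\Gamma$ at $\sigma_*$. Indeed, the jump of $\sigma I^t-I^x$, with $I=I(\cdot|U_M)$, across the shock of speed $\sigma$ equals $\Gamma(\sigma)$. The state on the right contributes $\Gamma_*(\sigma)$. The state on the left contributes $O((\sigma-\sigma_*)^2)$, because $I(\cdot|U_M)$ vanishes quadratically at $U_M$. By (2.5), $\Gamma\ge\Gamma_*$ with equality only at $\sigma_*$.

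The second is that

$$
I^t(U_R|\bar U)\ge I^t(U_R|U_M) \tag{3.12}
$$

everywhere. Along the fan, (3.4) gives

$$
\frac{\mathrm d}{\mathrm d\bar y}I^t(U_R|\bar U)=\frac{\cosh\bar y}{\bar T}\left[(\bar P+n)\tanh\bar y-\sqrt n\,(\bar P-1)\right].
$$

In the fan $\bar y\le y_M$ and $\bar P\ge P_M=Z>1$. By (2.3),

$$
\tanh\bar y\le\frac{\sqrt n\,(Z-1)}{\sqrt{(nZ+1)(Z+n)}}<\frac{\sqrt n\,(Z-1)}{Z+n}\le\frac{\sqrt n\,(\bar P-1)}{\bar P+n}.
$$

So the derivative is negative, and (3.12) follows.

Now integrate (3.11) over the triangle $|x|<2t'$, $t'<t$. There is no flux through its left side, where $U=\bar U=U_L$. The inflow through its right side is $t\,\Gamma_*(2)$. With (3.10) we obtain, for almost every $t$,

$$
\int_{-2t}^{2t}I^t(U|\bar U)\,\mathrm dx+\int_0^t\Gamma(h')\,\mathrm dt'\le t\,\Gamma_*(2).
$$

By (3.12), the part of the first integral with $x>h$ is at least

$$
(2t-h)\,I^t(U_R|U_M)=t\,\Gamma_*(2)-\int_0^t\Gamma_*(h')\,\mathrm dt' .
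$$

Therefore

$$
\int_{-2t}^{h(t)}I^t(U|\bar U)\,\mathrm dx+\int_0^t\left[\Gamma(h')-\Gamma_*(h')\right]\mathrm dt'\le0 . \tag{3.13}
$$

Both integrands are non-negative, so both vanish. Thus $h=\sigma_*t$, with $U=\bar U$ on its left and $U=U_R$ on its right. That is, $U=U_*$.

### 3.5 Generalization to moving baths

Three wave patterns remain. A left shock with a right fan is the mirror image of the case just treated. If there are two fans, possibly of zero width, then $\bar U=U_*$. In that case nothing flows into the triangle, and (3.11) gives $U=U_*$ at once.

If there are two shocks then $U_L\ne U_R$ and $\bar U=U_M$. We construct fronts $h_L$ and $h_R$, each in the rest frame of its own bath. They cannot cross, since $U$ would equal both $U_L$ and $U_R$ between them. Nor can they coincide for a set of times of positive measure. Magnifying there would give a single jump between the baths which enters each of them at least at the speed of sound. By (2.3) this would require both $P_L>P_R$ and $P_R>P_L$.

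The entropy produced on the two fronts can therefore be added. The integration leading to (3.13) now gives $\int_{h_L}^{h_R}I^t(U|U_M)\,\mathrm dx$ plus one term for each front. Each of these terms is an entropy production minus the flux of a constant vector through the front. It is Lorentz invariant, and in the rest frame of the corresponding bath it takes the form $\int(\Gamma-\Gamma_*)\,\mathrm dt$. The three terms are non-negative and their sum is not positive, so again $U=U_*$.

This completes the proof of (3.2).

## 4 The perimeter law in dissipative theories

In the theories below the dissipative parts of $T^{\mu\nu}$ and $s^\mu$ are $O(g)$ for a field $g$ which satisfies $g^2\le C\,\partial\cdot s$. Since $s^\mu$ is bounded, the divergence theorem gives

$$
\int_{\Omega_\Lambda}g^2=O(\Lambda). \tag{4.1}
$$

This controls the first two terms of $\mathcal D_\ell$. For the third we use a form of Korn's inequality.

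Fix $\ell\le1$ and cover the plane by squares $Q$ of side $2\ell$ centered on $\ell\mathbb Z^2$. Let $\beta_Q$ be the mean of $\beta$ over $Q$. Let $\|\cdot\|_Q$ be the $L^2$ norm, and let $\|\cdot\|_{-1,Q}$ be dual to the norm $\|\partial\phi\|_Q$ on test functions supported in $Q$. There is an absolute constant $\delta_0>0$ such that (3.1) follows from (4.1) whenever

$$
\|\partial_{(\mu}\beta_{\nu)}\|_{-1,Q}\le C\|g\|_Q+\delta_0\|\beta-\beta_Q\|_Q \tag{4.2}
$$

holds on all but $O(\Lambda)$ of the squares in $\Omega_\Lambda$.

To see this, set $\beta$ to zero outside $\Omega_{2\Lambda}$, let $\check\beta$ be its Fourier transform, and define

$$
\mathcal N=\int\frac{|\xi|^2\,|\check\beta|^2}{\ell^{-2}+|\xi|^2}\,\mathrm d^2\xi .
$$

By Plancherel's theorem, $\int|\beta(p+q)-\beta(p)|^2\,\mathrm d^2p\le C_0\mathcal N$ for $|q|\le3\ell$, and hence $\sum_Q\|\beta-\beta_Q\|_Q^2\le C_0\mathcal N$. On the other hand $|\xi|^2|\check\beta|^2\le2|\xi_{(\mu}\check\beta_{\nu)}|^2$, so a partition of unity gives $\mathcal N\le C_0\sum_Q\|\partial_{(\mu}\beta_{\nu)}\|_{-1,Q}^2$. By scaling, $C_0$ is an absolute constant.

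The exceptional squares, and those which meet the boundary of the box, contribute $O(\Lambda)$ to the last sum because $\beta$ is bounded. Thus $\mathcal N\le2C_0^2\delta_0^2\,\mathcal N+O(\Lambda)$. For $\delta_0=1/(2C_0)$ we get $\mathcal N=O(\Lambda)$, as required.

### 4.1 Kinetic theory

Consider massless particles in the Anderson–Witting relaxation time approximation [23]. Let $v$ be the $x$ component of the particle velocity, $k^\mu=(1,v)$, and $\langle\cdot\rangle$ the average over directions. The energy-weighted distribution $F(t,x,v)$ obeys

$$
k\cdot\partial F=\frac{T}{\tau_0}(-u\cdot k)(F_0-F),\qquad F_0=np_0(-\beta\cdot k)^{-d},\qquad T^{\mu\nu}=\langle Fk^\mu k^\nu\rangle .
$$

The state $U$ is fixed by Landau matching, so $T^{\mu\nu}$ is conserved. Take any solution whose initial data tend to the two baths and which stays between two positive constants. Then $U$ stays in a compact set.

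Define $b=(F/np_0)^{-1/d}$, $b_0=-\beta\cdot k$ and $s^\mu=d\,p_0\langle b^{-n}k^\mu\rangle$. In equilibrium $s^\mu=s_0^\mu$. Conservation implies $\langle b_0\,k\cdot\partial F\rangle=0$, so

$$
\partial\cdot s=\langle b\,k\cdot\partial F\rangle=\frac{T}{\tau_0}\big\langle(-u\cdot k)(b-b_0)(F_0-F)\big\rangle .
$$

This is bounded below by a positive multiple of $g^2\equiv\langle(F-F_0)^2\rangle$. Hence (A) and (4.1) hold. Moreover,

$$
k^\mu k^\nu\partial_\mu\beta_\nu=k\cdot\partial(b-b_0)-k\cdot\partial b ,
$$

where $b-b_0$ and $k\cdot\partial b$ are both $O(|F-F_0|)$. The left side is a quadratic polynomial in $v$ whose coefficients are, up to a factor of two, the components of $\partial_{(\mu}\beta_{\nu)}$. Taking moments in $v$ gives (4.2) without its last term. Every such solution therefore obeys (3.2), whatever the relaxation time.

### 4.2 Israel–Stewart theory

We take the equations of [2] with the terms quadratic in the shear stress switched off, as in the simulations there. For planar flows $T^{\mu\nu}=T_0^{\mu\nu}+d\,P\varpi\,\tilde u^\mu\tilde u^\nu$. Energy conservation and the relaxation equation become

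$$
nD\theta=-(1+\varpi)\,\partial\cdot u,\qquad D\varpi=-A(\varpi)\,\partial\cdot u-\frac{T\varpi}{\tau_0},\qquad A=\frac{2(1-c^2)\eta_0}{\tau_0}-d\,c^2\varpi^2 ,
$$

where $\eta_0=\eta/s$ and $\tau_0=\tau_\pi T$ are positive. Define $f_0(\varpi)$ and $f_1(\varpi)$ by $f_0'/f_0=-\varpi/A$ and $f_1'/f_1=1/A$, with $f_0(0)=f_1(0)=1$. Direct substitution gives

$$
\partial\cdot(sf_0u)=\frac{sf_0T}{A\tau_0}\,\varpi^2,\qquad\qquad\partial\cdot(f_1u)=-\frac{f_1T}{A\tau_0}\,\varpi . \tag{4.3}
$$

Thus $s^\mu=sf_0u^\mu$ is an exact entropy current wherever $A>0$.

Strong shocks in this theory can contain discontinuities [24], so we allow for them. Take any solution whose initial data tend to the two baths and whose fields stay in a compact subset of $\{A>0\}$. We require it to be uniformly Lipschitz away from finitely many world lines, across which energy and momentum are conserved and entropy is not destroyed. Then (A) and (4.1) hold with $g=|\varpi|$.

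The world lines meet $O(\Lambda)$ squares. On any other square, conservation and (4.3) show that each of the three currents $T_0^{\mu t}$, $T_0^{\mu x}$ and $u^\mu$ has a divergence of the form $\partial\cdot O(g)+O(g)$. Expand these currents around $\beta_Q$. The linear parts of their divergences determine

$$
nD\theta+\nabla y,\qquad Dy+\nabla\theta,\qquad\nabla y .
$$

Hence they determine $\partial_{(\mu}\beta_{\nu)}$, whose components in the frame $(u,\tilde u)$ are $D\theta/T$, $(Dy+\nabla\theta)/2T$ and $\nabla y/T$. By the Lipschitz bound, the remainders of the currents are $O(|\beta-\beta_Q|^2)=O(\ell\,|\beta-\beta_Q|)$. For small enough $\ell$ this is (4.2). Every such solution therefore obeys (3.2), for all $\eta_0$ and $\tau_0$ and all pressure ratios.

## 5 Discussion

We have shown that conservation, the second law and the perimeter law fix the late time state of a bounded planar conformal flow. Within this class the universality conjectured in [2] is a theorem, at any distance from equilibrium. For baths at rest the current is (2.7) or (2.8). Self-similarity, the plateau and the number of waves all come out of the argument.

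The result has limits. We have not constructed global solutions of the dissipative theories or proved the bounds imposed on them in section 4. Our statement is that a solution can miss the steady state only by violating those bounds. The class (A), (B) is not empty for any pair of baths, since it contains the global ideal flows of bounded variation constructed in [6]. The convergence in (3.2) is in the mean, and the compactness argument gives no rate. We have also assumed planar symmetry and no conserved charge.

Finally, we have not proved the perimeter law in a quantum field theory. It cannot follow from conformal invariance alone, in view of the free scalar [9]. Holographic theories are a natural place to look for it, because the area theorem supplies an entropy current whose total production has the required size. For bounded flows, an estimate of the boundary departure from equilibrium in terms of the growth of the horizon would then extend (3.2) to these theories.
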